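\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\GammaL}{\Gamma\mathrm{L}}

\begin{document}

\title{Counting $p$-groups with few characteristic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The characteristic length of a finite group is the length of its longest
chain of characteristic subgroups. We prove that at most
$p^{\frac{2}{27}kn^2+O(\sqrt{k}\,n^2)}$ groups of order $p^n$ have
characteristic length at most $k$, and that the main term is sharp. The
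Higman--Sims theorem is the case $k=n$. At the other extreme lie the groups
with exactly three characteristic subgroups. For fixed $p$ there are
$(\varepsilon+o(1))\,p^{n(n-8)/8}$ of these of order $p^n$, where
$\varepsilon=1$ if $n/2+1$ is a prime with primitive root $p$, and
$\varepsilon=0$ otherwise. All but $p^{n^2/16+o(n^2)}$ of them belong to a
single explicit family.
\end{abstract}

\maketitle
\centerline{2020 Mathematics subject classification: 20D15, 20D45, 20D60, 20J06}

\section{Introduction}

A group with exactly three characteristic subgroups is called a
\emph{UCS group}, following Taunt~\cite{Tau55}. Glasby, P\'alfy and
Schneider~\cite{GPS11} began the systematic study of UCS $p$-groups. They
translated it into representation theory and classified the examples with at
most four generators, but they doubted that a general classification is
possible. The examples of exponent $p^2$ were later related to
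anti-commutative algebras in~\cite{GRS20}, where it is also pointed out that
the usual ways of speeding up the computation of $\Aut(G)$ fail when $G$ is
short of characteristic subgroups. These papers leave open how many such
groups there are and what a typical one looks like.

We answer the first question for any prescribed length of characteristic
series, and both questions for UCS groups. The \emph{characteristic length}
of a finite group $G$ is the largest $k$ for which there is a chain
$G=L_0>L_1>\dots>L_k=1$ of characteristic subgroups. Let $f_p(n,k)$ be the
number of isomorphism classes of groups of order $p^n$ with characteristic
length at most $k$. Then $f_p(n,n)$ counts all groups of order $p^n$, while
$u_p(n)=f_p(n,2)-1$ counts the UCS groups of that order.

Some lower bounds involve the following condition on a prime $p$.
\begin{itemize}
\item[$(*)$] Either $p-1$ has two distinct odd prime divisors, or the primes
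modulo which $p$ is a primitive root have a positive natural density among
all primes.
\end{itemize}
The first alternative holds for almost all $p$. The second is Artin's
conjecture, which Hooley~\cite{Hoo67} deduced for every $p$ from the Riemann
hypothesis for Dedekind zeta functions. A proof of that hypothesis has
recently been reported (see the account in~\cite{Fair26}), but we do not rely
on it.

\begin{theorem}\label{main}
Let $p$ be a prime and let $1\leq k\leq n$. The implied constants in
\textup{(a)} and~\textup{(c)} are absolute.
\begin{enumerate}
\item[(a)] We have $\log_pf_p(n,k)\leq\frac{2}{27}kn^2+O(\sqrt{k}\,n^2)$.
\item[(b)] If $k\geq3$ and $n\geq640$, then $\log_pf_p(n,k)\geq kn^2/6400$.
\item[(c)] If $n/k$ is an odd integer all of whose prime divisors divide
$p-1$, then $\log_pf_p(n,k)=\frac{2}{27}kn^2+O(\sqrt{k}\,n^2)$.
\item[(d)] Fix $p$, and let $k\to\infty$ and $n/k\to\infty$. If $p$
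satisfies $(*)$, or if $n/k+1$ runs through primes with primitive root $p$,
then $\log_pf_p(n,k)\sim\frac{2}{27}kn^2$.
\end{enumerate}
\end{theorem}

By the preprint~\cite{OAI26}, every prime $p$ is a primitive root modulo
infinitely many primes, so part~(d) shows that the constant $2/27$ is sharp
for each individual $p$.

For UCS groups we can estimate the number itself, and not only its logarithm.
Write $A(G)$ for the group induced by $\Aut(G)$ on $G/\Phi(G)$.

\begin{theorem}\label{ucs}
Fix a prime $p$ and let $n\to\infty$.
\begin{enumerate}
\item[(a)] Put $\varepsilon_p(n)=1$ if $n/2+1$ is a prime with primitive root
$p$, and $\varepsilon_p(n)=0$ otherwise. Then
\[
  u_p(n)=\bigl(\varepsilon_p(n)+o(1)\bigr)\,p^{n(n-8)/8}.
\]
When $\varepsilon_p(n)=1$, almost all UCS groups $G$ of order $p^n$ have
$n/2$ generators and exponent $p^2$, and satisfy $|A(G)|=n/2+1$.
\item[(b)] The group $A(G)$ is cyclic for all but at most
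$p^{n^2/16+o(n^2)}$ UCS groups $G$ of order $p^n$.
\item[(c)] If $p$ satisfies $(*)$, then there are $p^{n^2/8+o(n^2)}$ UCS
$p$-groups of order at most $p^n$, and $A(G)$ is cyclic for almost all of
them.
\end{enumerate}
\end{theorem}

Theorem~\ref{main}(a) is proved in Section~\ref{s:upper}, its other parts in
Section~\ref{s:lower}, and Theorem~\ref{ucs} in Section~\ref{s:ucs}. The UCS
groups with cyclic $A(G)$ are described, with their isomorphisms, in
Lemma~\ref{cyclic}. In this sense Theorem~\ref{ucs}(c) classifies almost all
UCS $p$-groups. The $4$-generator groups of exponent $p^2$ found
in~\cite{GPS11} for odd $p\equiv\pm2\pmod 5$ turn out to be small members of
the extremal family in Theorem~\ref{ucs}(a). It was suggested in~\cite{GPS11}
that exponent $p^2$ is less common than exponent $p$; in the extremal orders
the opposite is true.

For $k=n$, Theorem~\ref{main}(c) is the theorem of Higman~\cite{Hig60} and
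Sims~\cite{Sim65}, with the error term $O(n^{5/2})$ of Newman and Seeley
(see~\cite{BNV07}). Much more precise results for $k=n$ have recently been
obtained by Li and Qiao~\cite{LQ26} and by Su and Xia~\cite{SX26}, and we do
not improve on them. Those results describe the typical group of order $p^n$,
whereas for $k=o(n)$ the groups counted here number only $p^{o(n^3)}$. For
fixed $k\geq3$, Theorem~\ref{main} gives the order of magnitude of
$\log_pf_p(n,k)$, but we have not determined the exact coefficient of $n^2$.

To prove the upper bound we rebuild $G$ from the factors, or \emph{layers},
of a characteristic series, by central extensions whose classes are invariant
under $\Aut(G)$. Two things have to be controlled. The first is the cost of
specifying the action of $\Aut(G)$. In Section~\ref{s:coprime} we replace
$\Aut(G)$ by two soluble $p'$-subgroups, whose actions are cheap to specify
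and over which every layer is still a cyclic module. The second is the growth
of the second cohomology group along the series. Sims controlled the
analogous quantity through a subgroup with few generators, and we keep this
idea, although his subgroup has no useful relation to $\Aut(G)$. In
Section~\ref{s:layers} we prove a dichotomy which respects automorphisms. A
layer that is detected by a complex character of small degree can be attached
in only a few ways, while all the remaining layers together add very little
to the cohomology. The constant $2/27$ then comes from H\"older's inequality.
The classification of finite simple groups enters through results quoted in
Sections~\ref{s:coprime} and~\ref{s:ucs}.

\section{$p$-groups and their characteristic series}\label{s:prelim}

Groups act on the right. For a finite $p$-group $P$ we write $d(P)$ for its
minimal number of generators and $H^i(P)$ for $H^i(P,\F_p)$. The dual of an
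$\F_p$-space $M$ is $M^*$.

Let $M$ be a central elementary abelian subgroup of $P$. The extension $P$ of
$M$ by $P/M$ is determined by its class in
$H^2(P/M,M)=\Hom(M^*,H^2(P/M))$. Given $\omega\in H^2(P)$, form the
corresponding central extension $E$ of $\F_p$ by $P$. Commutation in $E$
induces a bilinear map $P/\Phi(P)\times M\to\F_p$, which depends linearly
on $\omega$. This defines the \emph{commutator pairing}
\[
  \kappa\colon H^2(P)\longrightarrow H^1(P)\otimes M^*.
\]
The following facts are standard.

\begin{lemma}\label{cohom}
Let $P$ and $M$ be as above, with $|P|\leq p^n$.
\begin{enumerate}
\item[(a)] The kernel of $\Inf\colon H^2(P/M)\to H^2(P)$ has dimension at
most $\dim M$.
\item[(b)] The image of $\Inf$ lies in $\ker\kappa$, and
$\ker\kappa/\operatorname{im}\Inf$ embeds in $M^*$. This embedding and
$\kappa$ commute with all automorphisms of $P$ that normalize $M$.
\item[(c)] We have $\dim H^2(P)\leq(d(P)+1)n$.
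\item[(d)] If $|P:B|=p^b$, then the kernel of restriction
$H^2(P)\to H^2(B)$ has dimension at most $bn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the five-term exact sequence. If $\kappa(\omega)=0$,
then the preimage $\widehat M$ of $M$ in $E$ is central, and taking $p$th
powers in $\widehat M$ defines an element of $M^*$. This element vanishes
exactly when $\F_p$ has a complement in $\widehat M$. Since $\omega$ is
inflated if and only if $\widehat M$ is central and such a complement exists,
(b) holds. Applying (b) along a chief series gives (c). For (d) we may assume
that $b=1$. By the Lyndon--Hochschild--Serre spectral sequence, the kernel
then has dimension at most
$\dim H^2(C_p)+\dim H^1(C_p,H^1(B))\leq1+d(B)\leq n$.
\end{proof}

Now let $|G|=p^n$, and let
\begin{equation}\label{series}
  G=L_0>L_1>\dots>L_{k'}=1
\end{equation}
be a maximal chain of characteristic subgroups that passes through $\Phi(G)$.
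Put
\[
  G_j=G/L_j,\qquad M_j=L_{j-1}/L_j,\qquad |M_j|=p^{d_j}.
\]
The layer $M_j$ is a minimal $\Aut(G)$-invariant subgroup of $G_j$. It is
therefore elementary abelian and central in $G_j$, and it is an irreducible
$\F_p\Aut(G)$-module. The class
\[
  \theta_j\in\Hom\bigl(M_j^*,H^2(G_{j-1})\bigr)
\]
of the extension $G_j$ is a homomorphism of $\Aut(G)$-modules. We denote by
$Y_j$ the image of $\kappa\colon H^2(G_j)\to H^1(G_j)\otimes M_j^*$.

In Sections~\ref{s:lower} and~\ref{s:ucs} we use Higman's description of the
groups of $p$-class $2$; see~\cite{Hig60} and~\cite[Section~2]{GPS11}. Let
$H_{p,r}$ be the largest $r$-generator $p$-group whose Frattini subgroup is
central and elementary abelian. Put $X=\Phi(H_{p,r})$ and $V=H_{p,r}/X$. Then
$X$ is a $\GL(V)$-module with a submodule $\Lambda^2V$ and corresponding
quotient $V$. For odd $p$, the subgroup of $p$th powers is an invariant
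complement to $\Lambda^2V$. For subspaces $R,R'\leq X$, the groups
$H_{p,r}/R$ and $H_{p,r}/R'$ are isomorphic if and only if $R$ and $R'$ lie
in the same $\GL(V)$-orbit, and $A(H_{p,r}/R)$ is the stabilizer $\GL(V)_R$.
The UCS $p$-groups with $d(G)=r$ are exactly the groups $H_{p,r}/R$ such that
$R\ne X$ and $\GL(V)_R$ is irreducible on both $V$ and $X/R$. In particular,
a $p$-group is UCS if and only if its characteristic length is $2$.

\begin{lemma}\label{orbit}
An element $g\in\GL(V)$ fixes at most $|C_{\GL(V)}(g)|$ members of any
$\GL(V)$-orbit of subspaces of $X$.
\end{lemma}

\begin{proof}
If $K$ is the stabilizer of a member of the orbit, then the number of fixed
members is $|C_{\GL(V)}(g)|\,|g^{\GL(V)}\cap K|/|K|$.
\end{proof}

\section{Two groups of coprime automorphisms}\label{s:coprime}

In this section we find a substitute for $\Aut(G)$ whose possible actions
can be counted. The proof of the next theorem is modelled on the induction by
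which Aschbacher and Guralnick~\cite{AG82} showed that every finite group is
generated by two soluble subgroups.

\begin{theorem}\label{two}
Let $A$ be a finite group and $p$ a prime. Then $A$ has soluble
$p'$-subgroups $Q_1$ and $Q_2$ such that the index of
$H=\langle Q_1,Q_2\rangle$ in $A$ is a power of $p$. Every irreducible
$\F_pA$-module is a cyclic $\F_pH$-module.
\end{theorem}

\begin{proof}
A non-abelian finite simple group $T$ is generated by two Sylow
$\ell$-subgroups for some prime $\ell\ne p$. Indeed, $T$ is generated by an
involution and a Sylow $2$-subgroup~\cite{Gur86}, and also by an involution
and an element of prime order~\cite{Kin17}, this prime being necessarily odd.
Moreover, if $T=\langle x,R\rangle$ with $x^2=1$, then $\langle R,R^x\rangle$
is normal in $T$, and so equals $T$.

We use induction on $|A|$. Let $L$ be a minimal normal subgroup of $A\neq1$.
There are a prime $\ell\neq p$ and Sylow $\ell$-subgroups $R_1,R_2$ of $L$
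such that $\langle R_1,R_2\rangle$ has $p$-power index in $L$. This is clear
if $L$ is abelian, and otherwise it follows from the first paragraph. Let
$B_1/L$ and $B_2/L$ be subgroups of $A/L$ given by induction. By the Frattini
argument, $B_i=N_{B_i}(R_i)L$. Choose $D_i\leq N_{B_i}(R_i)$ minimal subject
to $B_i=D_iL$. Then $D_i\cap L\leq\Phi(D_i)$, so $D_i/\Phi(D_i)$ is a soluble
$p'$-group, and hence so are $D_i$ and $Q_i=D_iR_i$. The index
$|A:H|=|A:HL|\,|L:H\cap L|$ is a power of $p$.

It follows that $A=PH$ for a Sylow $p$-subgroup $P$ of $A$. An irreducible
$\F_pA$-module contains a vector $v\neq0$ fixed by $P$, and it is spanned by
$vA=vH$.
\end{proof}

We shall twice use a theorem of Jaikin-Zapirain and
Pyber~\cite[Proposition~6.1]{JP11}: the $d$-generator irreducible subgroups
of $\GL_r(p)$ fall into at most $p^{O(dr)}$ conjugacy classes, with an
absolute implied constant. Estimates like the next one are familiar from
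Pyber's enumeration of finite groups; see~\cite{BNV07}.

\begin{lemma}\label{soluble}
The group $\GL_n(p)$ has at most $p^{O(n^2)}$ soluble $p'$-subgroups.
\end{lemma}

\begin{proof}
Such a subgroup $Q$ is completely reducible. A finite completely reducible
linear group of degree $r$ is generated by at most $3r/2$
elements~\cite{KR91}. There are at most $2^np^{n^2}$ choices for a
decomposition of $\F_p^n$ into irreducible $Q$-modules, of dimensions $r_i$
say. By~\cite{JP11} there are then at most $\prod_ip^{O(r_i^2)}$ choices for
the groups induced on the summands. The direct product of these groups has
order at most $p^{9n/4}$, by the P\'alfy--Wolf bound for soluble completely
reducible groups~\cite{Pal82,Wol82}. Finally, $Q$ is generated by at most
$3n/2$ elements of this product.
\end{proof}

\begin{lemma}\label{hom}
Let $\Gamma=Q_1*Q_2$ be the free product of two finite $p'$-groups, and let
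$M$ be a finite cyclic $\F_p\Gamma$-module. For a finite $\F_p\Gamma$-module
$U$ put $h(U)=\dim\Hom_\Gamma(M,U)$. Then $h(U)\leq\dim U$, and every
submodule $U'$ satisfies
\[
  h(U')\leq h(U)\leq h(U')+h(U/U'),\qquad
  h(U/U')\leq h(U)+\dim M\,\dim U'.
\]
\end{lemma}

\begin{proof}
A homomorphism from $M$ is determined by the image of a generator, and
$\Hom$ is left exact. This gives all but the last inequality. For that one,
it suffices by the long exact sequence to show that
$\dim H^1(\Gamma,D)\leq\dim D$, where $D=\Hom(M,U')$. As $H^1(Q_i,D)=0$, each
class is represented by a cocycle that vanishes on $Q_1$ and agrees on $Q_2$
with the coboundary of some element of $D$. That element determines the
cocycle.
\end{proof}

\section{Light and heavy layers}\label{s:layers}

In this section $G$ is a group of order $p^n$ with the series~\eqref{series},
and $a$ is a positive integer. Call the index $j$, or the layer $M_j$,
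\emph{light} if $G_j$ has an irreducible complex character of degree at most
$p^{2a}$ whose kernel does not contain $M_j$. Otherwise call it \emph{heavy}.
The layers above $\Phi(G)$ are light. Our goal is the following dichotomy.

\begin{theorem}\label{dichotomy}
\begin{enumerate}
\item[(a)] If $j$ is light, then $\theta_j$ lies in a set of size at most
$p^{(4a+2)nd_j}$ which depends only on $a$, the group $G_{j-1}$ and the
vector space $M_j$.
\item[(b)] We have $\sum_{j\textup{ heavy}}\dim Y_j\leq(2n/a+9a)\,n$.
\end{enumerate}
\end{theorem}

Part (b) rests on two lemmas about random subgroups. The first uses
Roquette's classical method of inducing from the centralizer of a normal
subgroup $C_p\times C_p$.

\begin{lemma}\label{random}
Let $m\geq e\geq0$ be integers, let $P$ be a finite $p$-group, and let $U$ be
an irreducible $\C P$-module with $\dim U>p^e$. If $x_1,\dots,x_m$ are
independent uniformly random elements of $P$, then the expected dimension of
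their common fixed space $C_U(x_1,\dots,x_m)$ is at most $p^{-e(m-e)}\dim U$.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. Let $e\geq1$. We may
assume that $U$ is faithful, so that $Z(P)$ is cyclic. As $\dim U>p$, the
group $P$ has no cyclic subgroup of index at most $p$. Hence it has a normal
subgroup $\langle y,z\rangle\cong C_p\times C_p$
\cite[Theorem~5.4.10]{Gor68}, where we may take $z$ central, and then $y$ is
not central. Thus $P_1=C_P(y)$ has index $p$, and $[y,x]$ acts as a scalar of
order $p$ for each $x\notin P_1$. So $y$ has $p$ eigenspaces
$U_0=C_U(y),U_1,\dots,U_{p-1}$, and $P/P_1$ permutes them regularly. Each
$U_i$ is an irreducible $\C P_1$-module of dimension $p^{-1}\dim U$. Put
$\mu=p^{-(e-1)(m-e)}$. By induction, the expected dimension of the fixed
space in $U_i$ of $m-1$ random elements of $P_1$ is at most $\mu\dim U_i$.

The event that all $x_b$ lie in $P_1$ has probability $p^{-m}$. Summing over
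the $U_i$, we see that it contributes at most $p^{-m}\mu\dim U$ to the
expectation.

Outside this event, condition on the cosets $x_bP_1$ and on the first element
$x$ of the tuple that is not in $P_1$. Multiplying the other elements by
suitable powers of $x$ gives a uniformly random tuple
$w=(w_1,\dots,w_{m-1})$ in $P_1$ with
$\langle x,w\rangle=\langle x_1,\dots,x_m\rangle$. A vector fixed by $x$ is
determined by its component in $U_0$. Therefore $C_U(x,w)$ embeds in
\[
  D(w)=C_{U_0}(w_1,\dots,w_{m-1},w_1^x,\dots,w_{m-1}^x).
\]
For $c\in\F_p^{m-1}$, the tuple $wy^c=(w_by^{c_b})_b$ has the same
distribution as $w$. On $U_0$ the element $y$ acts trivially, and $y^x$ acts
as a scalar $\xi$ of order $p$. Hence
\[
  D(wy^c)=\{u\in C_{U_0}(w)\mid uw_b^x=\xi^{-c_b}u\text{ for all }b\}.
\]
Common eigenvectors with distinct tuples of eigenvalues are linearly
independent, so $\sum_c\dim D(wy^c)\leq\dim C_{U_0}(w)$. The expected value
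of $\dim D(w)$ is therefore at most $p^{1-m}\mu\dim U_0=p^{-m}\mu\dim U$.
The two contributions total at most $2p^{-m}\mu\dim U$, and
$2p^{-m}\mu\leq p^{e-m}\mu=p^{-e(m-e)}$.
\end{proof}

\begin{lemma}\label{sample}
The group $G$ has a subgroup $S$ with $d(S)\leq2n/a+6a+1$ such that
\begin{enumerate}
\item[(i)] no subgroup of index at most $p^a$ in $S$ fixes a non-zero vector
in an irreducible $\C G$-module of dimension greater than $p^{2a}$;
\item[(ii)] $|S:S\cap S^g|\leq p^{a-1}$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\F_p^m$ define a map $\rho_c\colon G^m\to G^{m-1}$ as follows. If
$c=0$, delete the first entry of $(x_1,\dots,x_m)$. Otherwise take the least
$b$ with $c_b\neq0$, replace each $x_i$ with $i\neq b$ by $x_ix_b^{-e_i}$,
where $e_i\in\{0,\dots,p-1\}$ represents $c_i/c_b$, and delete $x_b$. Each
$\rho_c$ carries the uniform distribution to the uniform distribution. If the
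$x_i$ lie in a subgroup $T$, and $c_i=\phi(x_i)$ for a homomorphism
$\phi\colon T\to\F_p$, then the entries of $\rho_c(x_1,\dots,x_m)$ lie in
$\ker\phi$.

Let $t=\lfloor n/a\rfloor+6a+1$, and let $S$ be generated by a uniformly
random tuple in $G^t$. A subgroup $T$ of index at most $p^a$ is reached from
$S$ by passing $a$ times to the kernel of a possibly zero homomorphism to
$\F_p$. So one of at most $p^{at}$ composites of maps $\rho_c$ sends our
tuple to a tuple of $t-a$ elements of $T$. Apply Lemma~\ref{random}, with
$m=t-a$ and $e=2a$, to each composite and each module. The irreducible
degrees of $G$ sum to at most $p^n$, so (i) fails with probability at most
\[
  p^{at}\,p^n\,p^{-2a(t-3a)}=p^{\,n+6a^2-at}<1.
\]
Thus some $t$-generator subgroup $S$ satisfies (i), and then so does every
subgroup containing it. As long as there is some $g$ with
$|\langle S,g\rangle:S|\geq p^a$, replace $S$ by $\langle S,g\rangle$. This
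happens at most $n/a$ times. At the end,
$|S:S\cap S^g|\leq|\langle S,g\rangle:S^g|\leq p^{a-1}$ for all $g$.
\end{proof}

\begin{proof}[The proof of Theorem~$\ref{dichotomy}$]
(a) Identify $\F_p$ with the group of $p$th roots of unity in $\C^\times$.
Call a class in $H^2(G_{j-1})$ \emph{small} if its image in
$H^2(B,\C^\times)$ is trivial for some subgroup $B$ of index at most $p^{2a}$
in $G_{j-1}$. There are at most $p^{2an}$ such subgroups $B$. The kernel of
$H^2(B)\to H^2(B,\C^\times)$ is the cokernel of the $p$th power map on
$\Hom(B,\C^\times)$, so its dimension is $d(B)\leq n$. With
Lemma~\ref{cohom}(d), this shows that at most $p^{(4a+1)n}$ classes are
small.

Let $\Lambda$ be the set of those $\lambda\in M_j^*$ that lie under an
irreducible character $\chi$ of $G_j$ of degree at most $p^{2a}$. Such a
$\chi$ is induced from a linear character of a subgroup $\widehat B$ of index
$\chi(1)$. This subgroup contains the centre of $G_j$, and the linear
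character extends $\lambda$. Hence the image of $\theta_j(\lambda)$ in
$H^2(\widehat B/M_j,\C^\times)$ is trivial, and $\theta_j(\lambda)$ is small.
The set $\Lambda$ is $\Aut(G)$-invariant, and it has a non-zero element
because $j$ is light. It therefore spans the irreducible module $M_j^*$. So
$\theta_j$ maps some basis of $M_j^*$ to small classes, and at most
$p^{d_j^2}p^{(4a+1)nd_j}$ linear maps do so.

(b) Take $S$ as in Lemma~\ref{sample}, and let $S_j$ be its image in $G_j$.
Suppose that $j$ is heavy. We claim that every subgroup $T$ of index at most
$p^a$ in $S_j$ contains $M_j$. If not, then $M_j$ acts non-trivially on some
irreducible constituent $U$ of the permutation module of $G_j$ on the cosets
of $T$. Then $\dim U>p^{2a}$, as $j$ is heavy, and $T$ fixes a non-zero
vector of $U$. The preimage of $T$ in $S$ now violates
Lemma~\ref{sample}(i).

Still with $j$ heavy, let $\omega\in H^2(G_j)$ restrict to zero on $S_j$. We
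show that $\kappa(\omega)=0$. Let $E$ be the extension defined by $\omega$,
and let $\sigma\colon S_j\to E$ be a homomorphism lifting the inclusion. Take
$\hat g\in E$ with image $g\in G_j$. The rule
\[
  s\longmapsto\sigma(s)^{\hat g}\,\sigma(s^g)^{-1}
\]
defines a homomorphism from $S_j\cap S_j^{g^{-1}}$ to the central subgroup
$\F_p$ of $E$. By Lemma~\ref{sample}(ii), its kernel has index at most $p^a$
in $S_j$, so the kernel contains $M_j$. Since $M_j$ is central in $G_j$, this
says that $\hat g$ centralizes $\sigma(M_j)$. Thus $\kappa(\omega)=0$.

For every $j$, let $I_j$ be the image of restriction $H^2(G_j)\to H^2(S_j)$.
Inflation maps $I_{j-1}$ into $I_j$, with a kernel of dimension at most $d_j$
by Lemma~\ref{cohom}(a). So the dimension $c_j$ of $I_j/\Inf(I_{j-1})$
satisfies
\[
  0\leq c_j\leq\dim I_j-\dim I_{j-1}+d_j.
\]
If $j$ is heavy, then $\kappa$ vanishes on the kernel of restriction and on
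the inflated classes, whence $\dim Y_j\leq c_j$. Summing over all $j$ and
using Lemma~\ref{cohom}(c), we obtain
\[
  \sum_{j\text{ heavy}}\dim Y_j\leq\dim H^2(S)+n\leq(d(S)+2)n
  \leq(2n/a+9a)\,n.\qedhere
\]
\end{proof}

\section{$p$-groups with characteristic length at most $k$}\label{s:upper}

We now combine the last two sections. Keep the notation of
Section~\ref{s:layers}, and apply Theorem~\ref{two} to $A=\Aut(G)$. The free
product $\Gamma=Q_1*Q_2$ acts on $G$, and all the modules $M_j$ and $M_j^*$
are cyclic over $\F_p\Gamma$. Put
\[
  x=\sum_{j\text{ light}}d_j^{2/3}\qquad\text{and}\qquad
  y=\sum_{j\text{ heavy}}d_j^{2/3}.
\]

\begin{lemma}\label{heavy}
For every $l$,
\[
  \dim\Hom_\Gamma\bigl(M_l^*,H^2(G_{l-1})\bigr)\leq
  \tfrac12x^2d_l^{2/3}+3nd_l+(2n/a+9a)\,n.
\]
\end{lemma}

\begin{proof}
Define $h$ as in Lemma~\ref{hom}, with $M=M_l^*$. By
Lemma~\ref{cohom}(a,b), the module $H^2(G_j)$ has a series with three
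factors: a quotient of $H^2(G_{j-1})$ by a submodule of dimension at most
$d_j$, a submodule of $M_j^*$, and $Y_j$. Lemma~\ref{hom} gives
\[
  h(H^2(G_j))\leq h(H^2(G_{j-1}))+d_ld_j+d_j+h(Y_j).
\]
Consequently $h(H^2(G_{l-1}))\leq2nd_l+\sum_jh(Y_j)$. As
$h(Y_j)\leq\dim Y_j$, the heavy indices contribute at most $(2n/a+9a)n$ to
the sum, by Theorem~\ref{dichotomy}(b).

Let $j$ be light. The module $H^1(G_j)$ has a series whose factors are the
$M_i^*$ such that $i\leq j$ and $M_i$ lies above $\Phi(G)$. All these $i$ are
light, so
\[
  h(Y_j)\leq\sum_{i\leq j,\ i\text{ light}}h(M_i^*\otimes M_j^*).
\]
The three spaces
\[
  \Hom_\Gamma(M_l^*,M_i^*\otimes M_j^*),\quad
  \Hom_\Gamma(M_i,M_j^*\otimes M_l),\quad
  \Hom_\Gamma(M_j,M_i^*\otimes M_l)
\]
are isomorphic, and in each of them the domain is a cyclic module. Therefore
\[
  h(M_i^*\otimes M_j^*)\leq\min\{d_id_j,\,d_jd_l,\,d_id_l\}
  \leq(d_id_jd_l)^{2/3}.
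\]
When we sum over light $i\leq j$, the terms with $i=j$ give at most $nd_l$,
and those with $i<j$ give at most $\frac12x^2d_l^{2/3}$.
\end{proof}

\begin{proof}[The proof of Theorem~$\ref{main}$(a)]
Put $a=\lceil\sqrt k\,\rceil$. For each group $G$ of order $p^n$ and
characteristic length at most $k$, choose the series~\eqref{series}, a basis
of each layer, and the subgroups $Q_1,Q_2\leq\Aut(G)$. The automorphisms that
act trivially on all layers form a $p$-group, so $Q_1$ and $Q_2$ act
faithfully on $\bigoplus_jM_j=\F_p^n$. By the \emph{type} of $G$ we mean the
sequence $(d_j)$, the set of light indices, and the resulting pair of
subgroups $Q_1,Q_2\leq\GL_n(p)$. By Lemma~\ref{soluble} there are at most
$p^{O(n^2)}$ types.

Fix a type. We construct $G_1,G_2,\dots$ in turn, each with its action of
$\Gamma$, and at each stage we retain only those partial constructions that
arise from some group $G$ of this type. Suppose that $G_{l-1}$ and its action
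are known. The group $G_l$ is determined by $\theta_l$. If $l$ is light, the
number of choices for $\theta_l$ is bounded by Theorem~\ref{dichotomy}(a). If
$l$ is heavy, then $\theta_l$ lies in $\Hom_\Gamma(M_l^*,H^2(G_{l-1}))$. This
space is determined by the choices already made, and its dimension is bounded
by Lemma~\ref{heavy}.

It remains to choose actions of $Q_1$ and $Q_2$ on $G_l$ inducing the known
actions on $G_{l-1}$ and $M_l$. The automorphisms of $G_l$ that are trivial
on both of these form the group $D=\Hom(G_{l-1},M_l)$, of order at most
$p^{nd_l}$. Since $H^1(Q_i,D)=0$, any two possible actions of $Q_i$ are
conjugate under $D$. So there are at most $p^{2nd_l}$ choices for the action
of $\Gamma$.

There are at most $k$ layers, and $\sum_ld_l=n$. Multiplying our bounds, we
find that
\begin{align*}
  \log_pf_p(n,k)&\leq\max\bigl(\tfrac12x^2y\bigr)+(4a+2)n^2
   +k(2n/a+9a)n+O(n^2)\\
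  &=\max\bigl(\tfrac12x^2y\bigr)+O(\sqrt k\,n^2),
\end{align*}
where the maximum is over all types and we have used $k\leq n$. By
H\"older's inequality, $x+y=\sum_jd_j^{2/3}\leq k^{1/3}n^{2/3}$. Hence
\[
  \tfrac12x^2y\leq\tfrac2{27}(x+y)^3\leq\tfrac2{27}kn^2.\qedhere
\]
\end{proof}

\section{The existence of many groups with short characteristic
series}\label{s:lower}

In this section we carry out Higman's count~\cite{Hig60} in the presence of a
cyclic group of automorphisms. As in his work on Suzuki
$2$-groups~\cite{Hig63}, and in~\cite{GPS11}, the eigenvalues of a generator
lead to additive relations between powers of $p$. For $N$ coprime to $p$, let
$\Pi_N$ be the multiplicative group generated by $p$ in $\Z/N\Z$.

\begin{theorem}\label{lower}
Let $N$ be odd and coprime to $p$. Put $m=|\Pi_N|$ and
$\tau=|\Pi_N\cap(2-\Pi_N)|$. If $j=\alpha+\beta$ with $\alpha$ and $\beta$
positive integers, then
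\[
  \log_pf_p(mj,j)\geq\tfrac12m\tau\alpha^2\beta-mj^2.
\]
\end{theorem}

\begin{proof}
Let $q=p^m$, let $\zeta\in\F_q^\times$ have order $N$, and let $g$ be
multiplication by $\zeta$ on the $\F_p$-space $V=\F_q^\alpha$. Its
eigenvalues are the $\zeta^u$ with $u\in\Pi_N$, each with multiplicity
$\alpha$. Let $W$ be $\F_q$ with $g$ acting as $\zeta^2$. This is an
irreducible $\F_p\langle g\rangle$-module, because $N$ is odd. The
multiplicity of the eigenvalue $\zeta^2$ on $\Lambda^2V$ is
$D=(\alpha^2\tau-\alpha)/2$. By Maschke's theorem, the module
$X=\Phi(H_{p,m\alpha})$ has $W^D$ as a quotient.

If $D\geq\beta$, then at least $q^{\beta(D-\beta)}$ submodules $R$ of $X$
satisfy $X/R\cong W^\beta$. Each group $H_{p,m\alpha}/R$ has order $p^{mj}$.
It has an automorphism inducing $g$, so its characteristic length is at most
$\alpha+\beta$ by the Jordan--H\"older theorem. The centralizer of $g$ in
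$\GL(V)$ is $\GL_\alpha(q)$. Thus Lemma~\ref{orbit} gives
$f_p(mj,j)\geq q^{\beta D-\beta^2-\alpha^2}$, and this bound is trivial if
$D<\beta$. Finally, $\alpha\beta/2+\alpha^2+\beta^2\leq j^2$.
\end{proof}

\begin{proof}[The proof of Theorem~$\ref{main}$(b)--(d)]
For $j\geq2$ we take $\beta$ to be the integer nearest to $j/3$. Then
\begin{equation}\label{split}
  \alpha^2\beta\geq\max\bigl\{j^3/8,\ 4j^3/27-j\bigr\}.
\end{equation}
Forming the direct product with an elementary abelian group increases the
characteristic length by at most $1$. By the Krull--Schmidt theorem,
\begin{equation}\label{pad}
  f_p(n,k)\geq f_p(n',k-1)\qquad\text{whenever }n'\leq n.
\end{equation}

(b) Choose $\ell\in\{3,5\}$ different from $p$, and put $j=k-1$. For
$N=1,\ell,\ell^2,\dots$, the numbers $m=|\Pi_N|$ start at $1$, are unbounded,
and grow by a factor of at most $5$ at each step. So we can choose $N$ with
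$n/5<mj\leq n$. The elements of $\Pi_N$ that are congruent to $1$ modulo
$\ell$ form a subgroup of index at most $4$. This subgroup is the image of
$1+\ell^u\Z$ for some $u$, and so is invariant under $v\mapsto2-v$. Thus
$\tau\geq m/4$. As $mj>128$, Theorem~\ref{lower} with \eqref{split}
and~\eqref{pad} gives
\[
  \log_pf_p(n,k)\geq\frac{m^2j^3}{64}-mj^2\geq\frac{j(mj)^2}{128}
  \geq\frac{kn^2}{6400}.
\]

(c) We may assume that $k\geq2$. Let $m$ be any odd integer whose prime
divisors divide $p-1$. Let $b$ be the largest divisor of $p-1$ whose prime
divisors divide $m$, and put $N=mb$. Working modulo each prime power dividing
$N$, we see that $p$ has order $m$ modulo $N$. Hence $\Pi_N$ is the full
image of $1+b\Z$, and $\tau=m$. With $m=n/k$ and $j=k$,
Theorem~\ref{lower} gives $\log_pf_p(n,k)\geq\frac2{27}kn^2-2n^2$. Now apply
part~(a).

(d) Call $m$ \emph{admissible} if it is as in the proof of (c), or if $m+1$
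is an odd prime with primitive root $p$. In the latter case $N=m+1$ gives
$\tau=m-1$. So for admissible $m$,
\begin{equation}\label{adm}
  \log_pf_p(mj,j)\geq\tfrac12m(m-1)\alpha^2\beta-mj^2.
\end{equation}
The right side is asymptotic to $\frac2{27}j(mj)^2$ as $m,j\to\infty$. If
$n/k$ is admissible, take $m=n/k$ and $j=k$. If $p$ satisfies $(*)$, then the
ratio of consecutive admissible integers tends to $1$. Under the first
alternative of $(*)$ this is because $\log\ell_1/\log\ell_2$ is irrational
for distinct primes $\ell_1,\ell_2$, and under the second it follows from the
prime number theorem. We may then take $j=k-1$ and an admissible $m\leq n/k$
with $m\sim n/k$, and use~\eqref{pad}. In both cases part~(a) supplies the
matching upper bound.
\end{proof}

\section{The number of UCS $p$-groups}\label{s:ucs}

In this section $p$ is fixed, and implied constants may depend on it. We
write a UCS group of order $p^n$ as $G=H_{p,r}/R$, as in
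Section~\ref{s:prelim}, and put $K=A(G)$, $W=X/R$ and $s=\dim W=n-r$. Both
$V$ and $W$ are irreducible $\F_pK$-modules. We first dispose of non-cyclic
$K$.

\begin{proof}[The proof of Theorem~$\ref{ucs}$(b)]
A primitive permutation group of degree $t\geq3$ is generated by
$O(\log t/\sqrt{\log\log t})$ elements~\cite{LMM00}. Applied to $V\rtimes K$,
this shows that $K$ is generated by $O(n/\sqrt{\log n})$ elements.
By~\cite{JP11}, there are at most $p^{o(n^2)}$ possibilities for $r$ and the
conjugacy class of $K$. Given $K$, the module $W$ is one of at most $n^2$
composition factors of $X$, and $R$ is the kernel of an element of
$\Hom_K(X,W)$. As $\dim\Hom_K(V,W)\leq n$, it suffices to show that
\[
  \dim\Hom_K(\Lambda^2V,W)\leq n^2/16+n^{3/2}
\]
when $K$ is not cyclic.

Extend scalars to the algebraic closure of $\F_p$. Then $V$ and $W$ become
direct sums of pairwise non-isomorphic irreducible modules. Write
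$V=V_1\oplus\dots\oplus V_e$, where each $V_i$ has dimension $\delta=r/e$. An
irreducible abelian group is cyclic, so $\delta\geq2$. For each $j$,
\[
  \sum_i\dim\Hom_K(V_i\otimes V_j,W)=\sum_i\dim\Hom_K(V_i,V_j^*\otimes W)
  \leq\frac{\dim(V_j^*\otimes W)}{\delta}=s.
\]
Hence the summands $V_i\otimes V_j$ of $\Lambda^2V$ with $i<j$ contribute at
most $es/2\leq rs/4\leq n^2/16$. The summand $\Lambda^2V_j$ is a quotient of
$V_j\otimes V_j$, so it contributes at most $s$. It also contributes at most
$\dim\Lambda^2V_j\leq\delta^2$, because $W$ is multiplicity-free. These $e$
summands therefore contribute at most $e\delta\sqrt s\leq n^{3/2}$ in all.
\end{proof}

Now put $q=p^r$ and identify $V$ with $\F_q$. Up to conjugacy, the
irreducible cyclic subgroups of $\GL(V)$ are the subgroups
$K_N=\langle\zeta\rangle$ of $\F_q^\times$ whose order $N$ satisfies
$|\Pi_N|=r$. The normalizer of $K_N$ is $\GammaL_1(q)$, of order $r(q-1)$.
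The irreducible $\F_pK_N$-modules correspond to the orbits $c\Pi_N$ in
$\Z/N\Z$. The module $W_c$ attached to $c\Pi_N$ has dimension $s=|c\Pi_N|$,
which divides $r$, and $\zeta$ acts on it with eigenvalues $\zeta^u$ for
$u\in c\Pi_N$. Let $\nu$ be the number of two-element subsets of $\Pi_N$ with
sum $c$. Put $\mu=\nu+1$ if $c\in\Pi_N$, and $\mu=\nu$ otherwise.

\begin{lemma}\label{cyclic}
Let $\mathcal R(N,c)$ be the set of $K_N$-submodules $R$ of $X$ with
$X/R\cong W_c$.
\begin{enumerate}
\item[(a)] The set $\mathcal R(N,c)$ is a projective space over $\F_{p^s}$
with $(p^{s\mu}-1)/(p^s-1)$ points, and $H_{p,r}/R$ is a UCS group for each
of its points $R$.
\item[(b)] The isomorphism classes of UCS $p$-groups with $d(G)=r$ and with
$A(G)$ cyclic of order $N$ correspond bijectively to the
$\GammaL_1(q)$-orbits on those $R\in\bigcup_c\mathcal R(N,c)$ that satisfy
$\GL(V)_R=K_N$. Each of these orbits has length $r(q-1)/N$ and lies in a
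single $\mathcal R(N,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Maschke's theorem $X\cong\Lambda^2V\oplus V$ as $K_N$-modules, and
counting eigenvalues shows that $W_c$ has multiplicity $\mu$ in $X$. This
gives (a). An element of $\GL(V)$ that maps one subspace with stabilizer
$K_N$ to another must normalize $K_N$. Also, $\GammaL_1(q)$ conjugates
$\zeta$ only to the elements $\zeta^{p^i}$, so it preserves the isomorphism
type of $W_c$. This gives (b).
\end{proof}

The value of $\mu$ is large only when $\Pi_N$ is nearly symmetric about
$c/2$, and this forces $N$ to be small. The next proof includes Freiman's
well-known argument for sets with doubling constant less than $3/2$.

\begin{lemma}\label{additive}
Write $\Pi=\Pi_N$. Suppose that $|c\Pi|=|\Pi|=r>20$ and $\nu>5r/12$. Then
$N<3pr/2$. Moreover, $\mu\leq(r-1)/2$ unless $N=r+1$ is prime, in which case
$c\in\Pi$ and $\mu=r/2$.
\end{lemma}

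\begin{proof}
Write $|\Pi\cap(c-\Pi)|=r-\delta$. Then $r-\delta\geq2\nu$, so $\delta<r/6$.
Put $C=c\Pi$ and $J=C-C$. Multiplying by elements of $\Pi$, we see that
$|\Pi\cap(c'-\Pi)|=r-\delta$ for all $c'\in C$. Two of the sets $c'-\Pi$
therefore share at least $r-2\delta$ elements, and so
\begin{equation}\label{overlap}
  |\Pi\cap(\Pi+g)|\geq r-2\delta\qquad\text{for all }g\in J.
\end{equation}
The sum of the left side over all $g\in\Z/N\Z$ is $r^2$. Thus
\begin{equation}\label{sizeJ}
  r\leq|J|\leq r^2/(r-2\delta)<3r/2.
\end{equation}
If $g=c'-c''$ with $c',c''\in C$, then the subsets $c'-C$ and $c''-C$ of $J$
share more than $r/2$ elements. So more than half of the elements $u\in C$
satisfy $u+g\in C$. Given $g,g'\in J$, some $u$ serves for both, and then
$g-g'=(u+g)-(u+g')\in J$. Hence $J$ is an additive subgroup, and thus an
ideal, of $\Z/N\Z$.

Summing~\eqref{overlap} over $J$ counts the pairs in $\Pi\times\Pi$ that are
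congruent modulo $J$, and gives $r\,|\Pi\cap(1+J)|\geq r(r-2\delta)$. The
subgroup $\Pi\cap(1+J)$ therefore has order greater than $r/2$, and equals
$\Pi$. So $p-1\in J$, whence $N\leq(p-1)|J|<3pr/2$. Also
$c\in\Pi+\Pi\subseteq2+J$.

We claim that $2\nu<r$. This is clear if $\delta>0$. If $\delta=0$, then
$|J|=r$ by~\eqref{sizeJ}, so $C=c+J=2+J$ contains $2$. Then $c=2u$ for some
$u\in\Pi$, and $u$ lies in no two-element subset with sum $c$. This proves
the claim.

Suppose now that $\mu>(r-1)/2$. Then $c\in\Pi$ and $2\nu\geq r-2$, so
$\delta\leq2$. Since $c$ lies in both $1+J$ and $2+J$, we have $J=\Z/N\Z$.
By~\eqref{sizeJ}, $N\leq r^2/(r-4)<r+5$, so $\Z/N\Z$ has at most four
non-units. For composite $N$ there would be at least $\sqrt N>4$ of them.
Hence $N$ is prime, and as $r$ divides $N-1$ we get $N=r+1$. Conversely, if
$N=r+1$ is prime, then $\Pi$ consists of all non-zero residues, $c\in\Pi$,
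and $\nu=(r-2)/2$.
\end{proof}

\begin{proof}[The proof of Theorem~$\ref{ucs}$(a) and (c)]
(a) Let $n$ be large. Call a UCS group $G$ of order $p^n$ \emph{extremal} if
$r=s$, the number $r+1$ is prime, and $|A(G)|=r+1$. Such groups can exist
only if $\varepsilon_p(n)=1$. We first show that the number of non-extremal
groups is
\begin{equation}\label{rest}
  O\bigl(n^2p^{-n/4}\bigr)\,p^{n(n-8)/8}.
\end{equation}
By part (b) we need only consider groups with cyclic $A(G)$. There are at
most $p^{O(n)}$ choices for $(r,N,c)$. If $s\neq r$, then $s\leq r/2$ and
$s\mu\leq s(r/2+1)\leq n^2/9+n$. If $s=r$ and $\nu\leq5r/12$, then
$s\mu\leq5n^2/48+n\leq n^2/9+n$. By Lemma~\ref{cyclic}(a), these two cases
give at most $p^{n^2/9+O(n)}$ groups.

In the remaining case Lemma~\ref{additive} applies. It leaves $O(n^2)$ pairs
$(N,c)$, all with $N=O(r)$, and for non-extremal groups it gives
$\mu\leq(r-1)/2$. By Lemma~\ref{cyclic}, each such pair accounts for at most
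\[
  \frac{q^\mu-1}{q-1}\cdot\frac{N}{r(q-1)}=O\bigl(q^{(r-1)/2-2}\bigr)
\]
groups. As $q^{r/2-2}=p^{n(n-8)/8}$ and $q^{1/2}=p^{n/4}$, this
proves~\eqref{rest}.

Now suppose that $\varepsilon_p(n)=1$, and put $r=n/2$ and $N=r+1$. The set
$\mathcal R(N,1)$ has $(q^{r/2}-1)/(q-1)\sim q^{r/2-1}$ points. A point whose
stabilizer is larger than $K_N$ defines a non-extremal UCS group. By
Lemma~\ref{orbit}, each such group arises from at most $q-1$ points.
So~\eqref{rest} shows that all but $o(q^{r/2-1})$ points have stabilizer
$K_N$. By Lemma~\ref{cyclic}(b), the number of extremal groups is
\[
  (1+o(1))\,q^{r/2-1}\cdot\frac{r+1}{r(q-1)}=(1+o(1))\,p^{n(n-8)/8}.
\]
If $p=2$, all of them have exponent $4$. If $p$ is odd, then $H_{p,r}/R$ has
exponent $p$ only if $R$ contains the subgroup of $p$th powers. This subgroup
is isomorphic to $V\cong W_1$, so such points $R$ lie in a hyperplane of
$\mathcal R(N,1)$. They form a proportion at most $1/q$ of all points.

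(c) The upper bound follows from (a). By $(*)$ there is an admissible
$m\leq n/2$ with $m\sim n/2$. Taking $\alpha=\beta=1$ in~\eqref{adm} gives
$u_p(2m)\geq p^{n^2/8-o(n^2)}$. The assertion about $A(G)$ now follows
from~(b).
\end{proof}

The extremal groups are easy to write down when $p$ is odd. Let $\ell=r+1$,
let $\zeta\in\F_q$ have order $\ell$, and for $i\not\equiv0\pmod\ell$ let
$\sigma_i$ be the automorphism of $\F_q$ that sends $\zeta$ to $\zeta^i$.
Then $G/\Phi(G)$ and $\Phi(G)$ can both be identified with $\F_q$ so that the
$p$th power map and the commutator map become
\[
  u\longmapsto\gamma u\qquad\text{and}\qquad
  (u,v)\longmapsto\sum_{i=2}^{(\ell-1)/2}\gamma_i
  \bigl(u^{\sigma_i}v^{\sigma_{1-i}}-u^{\sigma_{1-i}}v^{\sigma_i}\bigr).
\]
The coefficients $\gamma,\gamma_2,\dots,\gamma_{(\ell-1)/2}\in\F_q$ are
homogeneous coordinates on $\mathcal R(\ell,1)$. Taking $\ell=5$ recovers the
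$4$-generator groups of exponent $p^2$ in~\cite[Theorem~1(d)]{GPS11} with
$p\equiv\pm2\pmod5$.

\begin{thebibliography}{LMM00}

\bibitem[AG82]{AG82}
M.~Aschbacher and R.~Guralnick, Solvable generation of groups and Sylow
subgroups of the lower central series, \emph{J. Algebra} \textbf{77} (1982),
189--201.

\bibitem[BNV07]{BNV07}
S.\,R. Blackburn, P.\,M. Neumann and G.~Venkataraman, \emph{Enumeration of
finite groups}, Cambridge Tracts in Mathematics 173, Cambridge University
Press, 2007.

\bibitem[Fair26]{Fair26}
\emph{Fair balancing of numbers under the doubling rule}, preprint (2026),
arXiv:2612.34504.

\bibitem[GPS11]{GPS11}
S.\,P. Glasby, P.\,P. P\'alfy and C.~Schneider, $p$-groups having a unique
proper non-trivial characteristic subgroup, \emph{J. Algebra} \textbf{348}
(2011), 85--109; arXiv:1007.4084.

\bibitem[GRS20]{GRS20}
S.\,P. Glasby, F.\,A.\,M. Ribeiro and C.~Schneider, Duality between
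$p$-groups with three characteristic subgroups and semisimple
anti-commutative algebras, \emph{Proc. Roy. Soc. Edinburgh Sect.~A}
\textbf{150} (2020); arXiv:1711.04998.

\bibitem[Gor68]{Gor68}
D.~Gorenstein, \emph{Finite groups}, Harper and Row, 1968.

\bibitem[Gur86]{Gur86}
R.\,M. Guralnick, Generation of simple groups, \emph{J. Algebra}
\textbf{103} (1986), 381--401.

\bibitem[Hig60]{Hig60}
G.~Higman, Enumerating $p$-groups. I: Inequalities, \emph{Proc. London Math.
Soc.} (3) \textbf{10} (1960), 24--30.

\bibitem[Hig63]{Hig63}
G.~Higman, Suzuki $2$-groups, \emph{Illinois J. Math.} \textbf{7} (1963),
79--96.

\bibitem[Hoo67]{Hoo67}
C.~Hooley, On Artin's conjecture, \emph{J. Reine Angew. Math.} \textbf{225}
(1967), 209--220.

\bibitem[JP11]{JP11}
A.~Jaikin-Zapirain and L.~Pyber, Random generation of finite and profinite
groups and group enumeration, \emph{Ann. of Math.} (2) \textbf{173} (2011),
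769--814.

\bibitem[Kin17]{Kin17}
C.\,S.\,H. King, Generation of finite simple groups by an involution and an
element of prime order, \emph{J. Algebra} \textbf{478} (2017), 153--173.

\bibitem[KR91]{KR91}
L.\,G. Kov\'acs and G.\,R. Robinson, Generating finite completely reducible
linear groups, \emph{Proc. Amer. Math. Soc.} \textbf{112} (1991), 357--364.

\bibitem[LQ26]{LQ26}
Y.~Li and Y.~Qiao, From almost tight $p$-group enumeration to $2$-group
domination among finite groups, preprint (2026), arXiv:2610.14509.

\bibitem[LMM00]{LMM00}
A.~Lucchini, F.~Menegazzo and M.~Morigi, Asymptotic results for primitive
permutation groups and irreducible linear groups, \emph{J. Algebra}
\textbf{223} (2000), 154--170.

\bibitem[OAI26]{OAI26}
OpenAI, Primitive roots for every admissible integer base, preprint (2026),
\texttt{github.com/openai/math}.

\bibitem[P\'al82]{Pal82}
P.\,P. P\'alfy, A polynomial bound for the orders of primitive solvable
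groups, \emph{J. Algebra} \textbf{77} (1982), 127--137.

\bibitem[Sim65]{Sim65}
C.\,C. Sims, Enumerating $p$-groups, \emph{Proc. London Math. Soc.} (3)
\textbf{15} (1965), 151--166.

\bibitem[SX26]{SX26}
N.~Su and B.~Xia, Almost all finite groups are $2$-groups of class two,
preprint (2026), arXiv:2610.11092.

\bibitem[Tau55]{Tau55}
D.\,R. Taunt, Finite groups having unique proper characteristic
subgroups.~I, \emph{Proc. Cambridge Philos. Soc.} \textbf{51} (1955), 25--36.

\bibitem[Wol82]{Wol82}
T.\,R. Wolf, Solvable and nilpotent subgroups of $\GL(n,q^m)$, \emph{Canad.
J. Math.} \textbf{34} (1982), 1097--1111.

\end{thebibliography}

\end{document}
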